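\documentclass[a4paper,UKenglish]{lipics}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{proposition}[theorem]{Proposition}
\def\crg{\mathop{\rm cr}}
\def\tcrn{\mathop{\rm tcr}}
\def\acrn{\mathop{\rm acr}}
\def\nokernelhypo{\mbox{NP\,$\subseteq$\,coNP/poly}}

\title{Crossing Number is Hard for Kernelization Already in Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\crg(G)\leq k$ is fixed-parameter tractable in~$k$, but Hlin\v en\'y and Der\v n\'ar showed that it has no polynomial kernel unless \nokernelhypo. Their proof depends on vertices of unbounded degree, and they conjectured that the lower bound persists for cubic graphs. We prove it for simple graphs of maximum degree four, which can moreover be taken to embed in the projective plane. It follows also for cubic graphs with edge weights $1$ and~$2$. The main step is that the crossing number of twisted planar tiles is NP-hard in maximum degree four. This step is best possible, since in maximum degree three the value is determined by a minimum cut. The unweighted cubic case of the conjecture remains open.
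\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em crossing number} $\crg(G)$ is the least number of edge crossings with which a graph $G$ can be drawn in the plane; formal definitions follow in Sections~\ref{sec:cr} and~\ref{sec:param}. Computing it is NP-hard~\cite{GJ}. It stays so for cubic graphs~\cite{H06}, for prescribed rotation systems~\cite{PSS}, for constant path-width~\cite{HK}, and for {\em almost-planar} graphs, which become planar after one edge is deleted~\cite{CM,H25}.

With $k$ as the parameter, deciding $\crg(G)\leq k$ is fixed-parameter tractable~\cite{Grohe,KR}, even in time $2^{O(k\log k)}\cdot|G|$ by~\cite{LPSSXZ}. Efficient preprocessing, however, has its limits.

\begin{theorem}[Hlin\v en\'y and Der\v n\'ar~\cite{HD}]
\label{thm:HD}
Unless \nokernelhypo, the problem $\crg(G)\leq k$ parameterized by $k$ has no polynomial kernel, even for almost-planar~$G$.
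\end{theorem}

The graphs in that proof have maximum degree larger than~$k$. Hlin\v en\'y and Der\v n\'ar saw no easy way to make the degrees small, and conjectured that the lower bound nevertheless holds for cubic graphs (and also for prescribed rotation systems and the minor crossing number). As far as we know, it has not been proved for any class of bounded degree. Our main result brings the degree down to four.

\begin{theorem}
\label{thm:main}
Unless \nokernelhypo, the problem $\crg(G)\leq k$ parameterized by $k$ has no polynomial kernel, even if $G$ is a simple graph of maximum degree four which embeds in the projective plane.
\end{theorem}

\begin{corollary}
\label{cor:cubic}
The same lower bound holds for the weighted crossing number of simple cubic projective-planar graphs in which the edges of a matching have weight~$2$ and all other edges have weight~$1$.
\end{corollary}

The graph classes in Theorems~\ref{thm:HD} and~\ref{thm:main} are incomparable; our graphs are not almost-planar.

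We keep the overall plan of~\cite{HD}. Many instances are encoded in planar {\em tiles}, and the tiles are joined into a strip which has to be drawn with a half twist. The drawing may choose the tile in which it twists, and this choice expresses the {\sc or} needed for a cross-composition~\cite{BJK}. In~\cite{HD} the twist takes place around a thick path, that is, a path made of large bundles of parallel edges. This is where the high degrees come from. The usual remedy, replacing vertices by grids~\cite{H06,PSS,Cab}, fails here, because twisting a subcubic tile is an easy problem. We show that one more unit of degree makes it hard.

\begin{theorem}
\label{thm:tiles}
Consider planar tiles $T$ whose wall vertices have degree one, and the problem of deciding whether the twisted tile $T^{\updownarrow}$ can be drawn with at most $k$ crossings. This problem is NP-complete for maximum degree four, and solvable in polynomial time for maximum degree three.
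\end{theorem}

The idea is as follows. Our strip is wide: it consists of many edge-disjoint paths, called wires, and a half twist makes every two disjoint wires cross. Two wires which share a vertex of degree four can instead change places at that vertex, saving one crossing. We let these small savings add up in four large bundles of wires, so that each bundle must be twisted at a prescribed spot. The spots are staggered in such a way that four further bundles are forced to enclose a hexagon. Two planar graphs, which lie apart in the untwisted tile, must then be drawn over each other inside the hexagon. Optimizing such an overlay is NP-hard by a theorem of Hlin\v en\'y~\cite{H25}.

\subparagraph*{Paper organization.}
Sections~\ref{sec:cr} and~\ref{sec:param} collect the definitions and the two results we use. Section~\ref{sec:tiles} constructs and analyses the tiles and proves Theorem~\ref{thm:tiles}. Theorem~\ref{thm:main} and Corollary~\ref{cor:cubic} are proved in Section~\ref{sec:compose}, and Section~\ref{sec:concl} discusses what is left open.

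\section{Crossing numbers}
\label{sec:cr}

Graphs may have parallel edges unless called simple. Drawings are in general position: edges avoid vertices other than their ends, they intersect in finitely many transversal crossings, and no three pass through one crossing. In a weighted graph, a crossing counts as the product of the two weights. A subgraph is {\em uncrossed} in a drawing if none of its edges has a crossing. Contracting an uncrossed tree creates no crossings.

We use tiles as in~\cite{PR,HD}. A {\em tile} $T$ is a graph with two disjoint sequences of vertices, the {\em left wall} $(x_1,\dots,x_w)$ and the {\em right wall} $(y_1,\dots,y_w)$. A {\em tile drawing} lies in a square and meets its boundary exactly in the walls, which appear from top to bottom on the left and right sides. The least number of crossings in a tile drawing is $\tcrn(T)$, and $T$ is {\em planar} if $\tcrn(T)=0$. Reversing the right wall gives the tile $T^{\updownarrow}$. The {\em join} $T\otimes T'$ identifies the right wall of $T$ with the left wall of $T'$, in order.

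An {\em anchored graph}~\cite{CM} is a graph $H$ with a cyclic sequence of distinct vertices, its {\em anchors}. An {\em anchored drawing} lies in a closed disc and meets its boundary exactly in the anchors, in the given order. The least number of crossings in such a drawing is $\acrn(H)$.

\begin{definition}[hexagonal pair]
A {\em hexagonal pair} is a loopless anchored graph $H$ with anchors $v_1,\dots,v_6$ which is the disjoint union of connected graphs $H^1\ni v_1,v_3,v_5$ and $H^2\ni v_2,v_4,v_6$. It is given together with crossing-free anchored drawings $D^1$ of $H^1$ and $D^2$ of $H^2$. We require that some optimal anchored drawing of $H$ restricts, up to homeomorphism, to $D^1$ on $H^1$ and to $D^2$ on~$H^2$.
\end{definition}

The following is the decision form of the main theorem of~\cite{H25}, which builds on~\cite{CM,HS}. The edge weights used there are polynomially bounded, and we replace them by parallel edges.

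\begin{theorem}[Hlin\v en\'y~\cite{H25}]
\label{thm:anchored}
From a SAT formula $\varphi$ one can compute in polynomial time a hexagonal pair $H$ and an integer $\kappa\geq0$ such that $\varphi$ is satisfiable if and only if $\acrn(H)\leq\kappa$.
\end{theorem}

Since $\acrn(H)\leq|E(H)|^2$, we may assume that $\kappa$ is polynomially bounded in~$|\varphi|$.

\section{Parameterized complexity and kernelization}
\label{sec:param}

A {\em polynomial kernel} for a parameterized problem is a polynomial-time algorithm which turns each instance $(x,k)$ into an equivalent instance whose size and parameter are bounded by a polynomial in~$k$.

An equivalence relation on strings is {\em polynomial} if it is decidable in polynomial time and splits the strings of length at most $n$ into $n^{O(1)}$ classes. An {\em{\sc or}-cross-composition} of a language $\mathcal L$ into a parameterized problem receives strings $\varphi_1,\dots,\varphi_t$ from one class of such a relation. In time polynomial in their total length, it outputs an instance which is positive if and only if some $\varphi_i\in\mathcal L$, and whose parameter is polynomially bounded in $\max_i|\varphi_i|+\log t$.

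\begin{theorem}[Bodlaender, Jansen and Kratsch~\cite{BJK}]
\label{thm:BJK}
A parameterized problem into which an NP-hard language {\sc or}-cross-composes has no polynomial kernel, and not even a polynomial compression into another problem, unless \nokernelhypo.
\end{theorem}

\section{Twisted planar tiles of degree four}
\label{sec:tiles}

Fix an integer $\kappa\geq0$ and put
\begin{gather*}
q=11(\kappa+1),\qquad W=(\kappa+1)q,\qquad s=2W^2+10W+q^2\kappa,\\
N=2s+2,\qquad w=8N+4W,\qquad k=\binom w2-4N+s .
\end{gather*}
All these numbers depend only on $\kappa$, and polynomially so.

We describe our tile together with a crossing-free drawing; see Figure~\ref{fig:tile}. Start with $w$ horizontal paths, the {\em wires}, joining $x_i$ to $y_i$ for $i=1,\dots,w$. From top to bottom, they are grouped into eight {\em cables}
$$A_1,\ A_2,\ M_1,\ M_2,\ M_3,\ M_4,\ A_3,\ A_4 .$$
Each {\em middle cable} $M_j$ has $W$ wires. Each {\em guard} $A_j$ has $2N$ wires, split into $N$ pairs of consecutive wires called {\em partners}. Edges which do not belong to wires are called {\em rungs}. We use the following building blocks.

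\begin{itemize}
\item A {\em pinch} of a guard makes the two wires of each of its $N$ pairs touch in one new common vertex.
\item A {\em transversal} through some consecutive cables is a vertical path of rungs which has one new vertex on each wire of these cables. A {\em comb} consists of $N$ transversals side by side.
\item Let $H$ be a hexagonal pair and $\varepsilon\in\{1,2\}$. The {\em blow-up} of $H^\varepsilon$ is obtained from $D^\varepsilon$ as follows. Replace each edge by $q$ parallel {\em strands}, and attach to each anchor $N$ pendant {\em legs} pointing out of the disc. Around each vertex $v$ of $H^\varepsilon$ draw $N$ small concentric cycles, the {\em rings} of~$v$, and turn their intersections with strands and legs into vertices. Finally, delete everything strictly inside the innermost rings. The strands and legs have now become paths. (The rings are a version of the grid gadget of~\cite{H06,PSS,Cab}.)
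\end{itemize}

\begin{definition}[the tile $T(H)$]
\label{def:tile}
For a hexagonal pair $H$, the tile $T(H)$ consists of the wires and of the following parts, in this order from left to right:
\begin{enumerate}
\item a pinch of $A_2$;
\item a transversal $X$ through $A_1,A_2,M_1,\dots,M_4$;
\item a pinch of $A_1$;
\item the central part, described below;
\item a pinch of $A_4$;
\item a transversal $Y$ through $M_1,\dots,M_4,A_3,A_4$;
\item a pinch of $A_3$;
\item a comb $S$ through all eight cables.
\end{enumerate}
In the central part, place the blow-up of $H^1$ between $M_1$ and $M_2$, and the blow-up of $H^2$ between $M_3$ and $M_4$, reflecting them if necessary. Continue each leg as a transversal through one adjacent cable:
\begin{itemize}
\item the legs of $v_1$ and $v_3$ through $M_1$, with those of $v_1$ on the left;
\item the legs of $v_5$ through $M_2$, and the legs of $v_6$ through $M_3$;
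\item the legs of $v_2$ and $v_4$ through $M_4$, with those of $v_2$ on the left.
\end{itemize}
Add a comb $C$ through $A_1,A_2,M_1$ between the legs of $v_1$ and $v_3$, and a comb $C'$ through $M_4,A_3,A_4$ between the legs of $v_2$ and $v_4$. Finally, add an edge $f$ from the lower end of one leg of $v_5$ to the upper end of one leg of~$v_6$.
\end{definition}

The tile $T(H)$ is simple and planar, its maximum degree is four, and its wall vertices have degree one. The two blow-ups, with their full legs and the edge~$f$, form the {\em core}. The core is a connected subgraph made of rungs, and it has no vertex on a guard or on a comb.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=-0.45cm]\small
\foreach \y/\n in {1/A_1,2/A_2,3/M_1,5/M_2,6/M_3,8/M_4,9/A_3,10/A_4}
  \draw[gray,thick] (0,\y) node[left,black]{$\n$} -- (10.7,\y);
\foreach \x/\y in {1/2,3/1,7/10,9/9} \fill (\x,\y) circle (3pt);
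\draw (2,1) node[above]{$X$} -- (2,8);
\draw (8,3) -- (8,10) node[below]{$Y$};
\draw[line width=2pt] (5,1) node[above]{$C$} -- (5,3);
\draw[line width=2pt] (5,8) -- (5,10) node[below]{$C'$};
\draw[line width=2pt] (10,1) node[above]{$S$} -- (10,10);
\draw[red,line width=2pt] (4.2,3)--(4.2,4) (5.8,3)--(5.8,4) (5,4)--(5,5);
\draw[blue,line width=2pt] (4.2,8)--(4.2,7) (5.8,8)--(5.8,7) (5,7)--(5,6);
\draw (5,5) -- node[right]{$f$} (5,6);
\draw[red,fill=white] (5,4) ellipse (1.1cm and 0.25cm) node{$H^1$};
\draw[blue,fill=white] (5,7) ellipse (1.1cm and 0.25cm) node{$H^2$};
\node at (3.7,3.5) {$v_1$}; \node at (6.3,3.5) {$v_3$};
\node at (3.7,7.5) {$v_2$}; \node at (6.3,7.5) {$v_4$};
\end{tikzpicture}
\caption{The planar tile $T(H)$. Horizontal lines are cables, dots are pinches, and thick vertical lines stand for $N$ parallel paths.}
\label{fig:tile}
\end{figure}

For the next three lemmas, let $H_1,\dots,H_t$ be hexagonal pairs and let
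$$U=T(H_1)\otimes\dots\otimes T(H_t).$$
The wires of the tiles concatenate into $w$ wires of~$U$. We shall prove that $\tcrn(U^{\updownarrow})\leq k$ if and only if $\acrn(H_i)\leq\kappa$ for some~$i$.

\begin{lemma}
\label{lem:upper}
If $\acrn(H_i)\leq\kappa$ for some $i$, then $\tcrn(U^{\updownarrow})\leq k$. The drawing can be chosen so that the two edges entering each pinch vertex from the left are consecutive around it, and every other vertex has the same rotation as in the planar drawing of $U$, up to reversal.
\end{lemma}

\begin{proof}
Draw the tiles before $T(H_i)$ in their planar way, and the tiles after it upside down. It remains to draw $T(H_i)$ so that the order of the wires is reversed.

To {\em turn} a cable means to reverse the order of its wires. We turn a middle cable by crossing every two of its wires once. We turn a guard at its pinch: partners change places at their common vertex, and every two other wires of the guard cross once.

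We go from left to right through the following stages (Figure~\ref{fig:twist}). Between consecutive stages, two cables cross once if their order changes, and otherwise they do not cross.

\begin{center}
\begin{tabular}{rll}
&cables from top to bottom&what is drawn\\\hline
1&$A_1\,A_2\,M_1\,M_2\,M_3\,M_4\,A_3\,A_4$&turn $A_2$\\
2&$A_1\,M_1\,M_2\,M_3\,M_4\,A_2\,A_3\,A_4$&$X$ on $A_2$ and on the middle cables\\
3&$M_1\,M_2\,M_3\,M_4\,A_2\,A_1\,A_3\,A_4$&$X$ on $A_1$; then turn $A_1,M_1,M_2$\\
4&$M_2\,M_3\,M_1\,M_4\,A_2\,A_1\,A_3\,A_4$&legs of $v_1$ and $v_6$\\
5&$M_2\,M_3\,M_4\,M_1\,A_2\,A_1\,A_3\,A_4$&legs of $v_2$; comb $C$\\
6&$M_2\,M_3\,M_1\,M_4\,A_3\,A_4\,A_2\,A_1$&legs of $v_3$; comb $C'$\\
7&$M_3\,M_2\,M_4\,M_1\,A_3\,A_4\,A_2\,A_1$&legs of $v_4$ and $v_5$\\
8&$M_4\,M_3\,M_2\,M_1\,A_3\,A_4\,A_2\,A_1$&turn $M_3,M_4,A_4$; then $Y$ on $A_4$\\
9&$A_4\,M_4\,M_3\,M_2\,M_1\,A_3\,A_2\,A_1$&$Y$ on the middle cables and on $A_3$\\
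10&$A_4\,A_3\,M_4\,M_3\,M_2\,M_1\,A_2\,A_1$&turn $A_3$; then comb $S$
\end{tabular}
\end{center}

Every cable is turned once. Every two cables cross once, except that $M_1$ and $M_4$ cross three times. Hence the wires have $\binom w2-4N+2W^2$ crossings. The three combs are uncrossed, because the cables of each comb are consecutive and appear in their original order unturned, or in the reverse order turned.

The edge of $X$ between $A_1$ and $A_2$ joins the current bottom wires of these two cables. It runs without crossings between the sixth and seventh cable from stage~2 to stage~3. The edge of $X$ between $A_2$ and $M_1$ is drawn in stage~2 across all the middle wires, with $4W$ crossings. Likewise, the edge of $Y$ between $A_3$ and $A_4$ runs between the sixth and seventh cable from stage~8 to stage~9, and the edge of $Y$ between $M_4$ and $A_3$ has $4W$ crossings in stage~9. The edge $f$ passes above the crossing of $M_2$ with $M_3$, crossing each of these two cables once, which gives $2W$ crossings.

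In stages 4--7, the space between the second and third cable is a single face. The legs of $v_1,\dots,v_6$ enter this face in this cyclic order, since $M_1,M_2$ are already turned and $M_3,M_4$ are not. Into the face we put an optimal anchored drawing of $H_i$ which restricts to $D^1$ and~$D^2$. We draw the strands along its edges and the rings close to its vertices. This gives the blow-up of $H_i^2$ as in the planar tile and that of $H_i^1$ upside down, in agreement with the legs, and it adds at most $q^2\kappa$ crossings.

The total is at most $\binom w2-4N+2W^2+10W+q^2\kappa=k$, and the rotations are as claimed.
\end{proof}

\begin{figure}[t]
\centering
\def\cable#1#2#3#4{\draw[#1,thick] (0.5,#3) node[left,black]{$#2$}
  \foreach \y [count=\x] in {#3,#4} { -- (\x-0.25,\y) -- (\x+0.25,\y) };}
\begin{tikzpicture}[x=1.15cm,y=-0.65cm]\small
\fill[gray!20] (3.583,2.333)--(3.75,2)--(6.25,2)--(6.5,1.5)--(6.75,2)--(7.25,2)
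 --(7.417,2.333)--(7.25,3)--(6.75,3)--(6.5,3.5)--(6.25,3)--(5.75,3)--(5.5,3.5)
 --(5.25,3)--(4.75,3)--(4.5,3.5)--(4.25,3)--(3.75,3)--cycle;
\cable{gray}{A_1}{1}{1,6,6,6,8,8,8,8,8}
\cable{gray}{A_2}{2}{6,5,5,5,7,7,7,7,7}
\cable{red}{M_1}{3}{2,1,3,4,3,4,4,5,6}
\cable{red}{M_2}{4}{3,2,1,1,1,2,3,4,5}
\cable{blue}{M_3}{5}{4,3,2,2,2,1,2,3,4}
\cable{blue}{M_4}{6}{5,4,4,3,4,3,1,2,3}
\cable{gray}{A_3}{7}{7,7,7,7,5,5,5,6,2}
\cable{gray}{A_4}{8}{8,8,8,8,6,6,6,1,1}
\draw[line width=2pt] (5,4)--(5,6) (6,4)--(6,6);
\node at (4.8,4.5) {$C$}; \node at (6.25,4.5) {$C'$};
\foreach \x/\y/\j in {4/2.75/1,5/2.75/2,6/2.75/3,7/2.75/4,7/2.25/5,4/2.25/6}
  \node at (\x,\y) {$v_\j$};
\foreach \x in {1,...,10} \node at (\x,8.7) {\x};
\end{tikzpicture}
\caption{The cables in the ten stages of Lemma~\ref{lem:upper}. The graph $H_i$ is drawn in the shaded hexagon.}
\label{fig:twist}
\end{figure}

For the converse we need a way to recognize the hexagon in an arbitrary drawing. Indices in the next lemma are taken modulo~$6$. Note that it assumes nothing about the crossings of $c_j$ with~$c_{j+2}$.

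\begin{lemma}
\label{lem:hexagon}
Let $I_1,\dots,I_6$ be disjoint arcs in this cyclic order on the boundary of a closed disc~$\Delta$. Let $c_1,\dots,c_6$ be simple curves in general position across $\Delta$ such that $c_j$ runs from $I_{j-1}$ to $I_{j+1}$, crosses $c_{j+1}$ exactly once, and misses $c_{j+3}$. Let $\Gamma^1,\Gamma^2$ be connected graphs drawn in the interior of~$\Delta$, possibly with crossings. Assume that $\Gamma^1$ meets the six curves exactly in $u_1,u_3,u_5$ and $\Gamma^2$ exactly in $u_2,u_4,u_6$, where $u_j$ is a vertex of degree one lying on $c_j$ and on no other curve.

Then some closed disc contains $\Gamma^1\cup\Gamma^2$, and its boundary meets $\Gamma^1\cup\Gamma^2$ exactly in $u_1,\dots,u_6$, in this cyclic order.
\end{lemma}

\begin{proof}
Say that a point is {\em behind} $c_j$ if it lies in the component of $\Delta\setminus c_j$ containing~$I_j$. No point of $c_j$ is behind $c_{j+3}$. Thus $u_1,u_3,u_5$ are not behind $c_4,c_6,c_2$, respectively. As $\Gamma^1$ is connected and misses these three curves, it is behind none of them. Likewise, $\Gamma^2$ is behind none of $c_1,c_3,c_5$.

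The curve $c_j$ starts behind $c_{j-1}$, ends behind $c_{j+1}$, and at $u_j$ is behind neither. So it crosses first $c_{j-1}$ and then $c_{j+1}$, and $u_j$ lies on the arc $\sigma_j\subseteq c_j$ between these two crossings. The points of $\sigma_j$ are behind no curve of the other parity, whereas each point of $c_j\setminus\sigma_j$ is behind one. Hence $\sigma_j$ can meet $c_{j\pm2}$ only in $\sigma_{j\pm2}$.

Suppose that $\sigma_j$ meets $\sigma_{j+2}$. Let $\delta$ follow $c_j$ from $I_{j-1}$ to the first such point, and then $c_{j+2}$ to $I_{j+3}$. The curve $\delta$ misses $c_{j+1}$. It crosses $c_{j-1}$ exactly once, between $u_{j-1}$ and the end of $c_{j-1}$ in~$I_j$. Since $c_{j+1}$ also has an end in $I_j$, the curve $\delta$ separates $u_{j-1}$ from $u_{j+1}$. But one of $\Gamma^1,\Gamma^2$ joins these two points and misses~$\delta$, a contradiction.

Therefore $\Sigma=\sigma_1\cup\dots\cup\sigma_6$ is a simple closed curve. Each of its six corners is joined to $\partial\Delta$, outside $\Sigma$, by a part of some~$c_j$. Each $\Gamma^\varepsilon$, without its three points on $\Sigma$, is connected and so lies inside or outside~$\Sigma$. If it lay outside, it would contain a curve from some $u_j$ to $u_{j+2}$ outside~$\Sigma$. This curve would cut a corner off from $\partial\Delta$, and so it would meet one of $c_1,\dots,c_6$ in a further point. Thus both graphs lie in the disc bounded by~$\Sigma$.
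\end{proof}

\begin{lemma}
\label{lem:lower}
If $\tcrn(U^{\updownarrow})\leq k$, then $\acrn(H_i)\leq\kappa$ for some~$i$.
\end{lemma}

\begin{proof}
Take a tile drawing of $U^{\updownarrow}$ with at most $k$ crossings in a square~$\Delta$. The walls appear on $\partial\Delta$ in the cyclic order $x_1,\dots,x_w,y_1,\dots,y_w$. All wires are directed from left to right.

\medskip\noindent{\em Step 1: four clean wires.}
Two wires which are not partners are vertex-disjoint and have alternating ends, so they cross. (This is the standard count of twisted pairs of paths; see~\cite{Bokal}.) {\em Mark} one crossing for each of these $\binom w2-4N$ pairs. At most $s$ crossings remain unmarked, and they include all crossings on rungs. Since $N=2s+2$, among any $N$ edge-disjoint subgraphs made of rungs at least two are uncrossed.

In a pair of partners, call {\em outer} the wire which is farther from the middle cables in the planar tile. By the same count, each guard $A_j$ has an outer wire $a_j$ with no unmarked crossing. Let $a'_j$ be its partner. Then $a_j$ is drawn as a simple curve, crosses neither a rung nor $a'_j$, and crosses every other wire exactly once.

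Call a point of $\Delta\setminus a_j$ {\em $j$-early} if it is on the same side of $a_j$ as the left ends of the middle wires, and {\em $j$-late} otherwise. Call a wire {\em inward} of $a_j$ if in the planar tile it lies on the same side of $a_j$ as the middle cables. We use two facts.
\begin{itemize}
\item[(a)] Every wire inward of $a_j$ starts $j$-early and ends $j$-late. The wire $a'_j$ can change sides only at a pinch of~$A_j$, and each of the others changes sides exactly once.
\item[(b)] A connected subgraph made of rungs, with no vertex on $a_j$, lies on one side of~$a_j$. In particular, if a transversal meets $A_j$, then its part inward of $a_j$ lies on the same side as its vertex on~$a'_j$.
\end{itemize}

\medskip\noindent{\em Step 2: all guards twist in the same tile.}
Consider the comb $S$ of any tile, and let $j\in\{1,2\}$ and $l\in\{3,4\}$. We claim that $a'_j$ is $j$-late at $S$ if and only if $a'_l$ is $l$-late at~$S$.

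Suppose that $a'_j$ is $j$-late and $a'_l$ is $l$-early there; the other case is symmetric. The curves $a_j,a_l$ cross once and cut $\Delta$ into four regions. Take two uncrossed transversals of~$S$. By (b), their subpaths from $a_j$ to $a_l$ both run through the region which is $j$-late and $l$-early. The boundary of this region follows $a_j$ up to its crossing with $a_l$, and then continues forward along~$a_l$. The two transversals come in the same order on both wires, so the ends of the two subpaths alternate on this boundary. Hence they cross, a contradiction.

So at each comb $S$ the four wires $a'_j$ are all early or all late. They are early at the left wall and, by (a), late at the last comb. Let $T(H_i)$ be the first tile at whose comb $S$ they are late. In this tile, each $a'_j$ is $j$-early before the pinch of $A_j$ and $j$-late after it. From now on, $X,Y,C,C'$ and the core are those of~$T(H_i)$.

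\medskip\noindent{\em Step 3: two curves to the boundary.}
Choose uncrossed transversals $\tau$ of $C$ and $\tau'$ of~$C'$. Let $p$ be the vertex of $\tau$ on $a_2$, let $p'$ be the vertex of $\tau'$ on~$a_3$, and let $o$ be the crossing of $a_2$ with~$a_3$.

First, {\em all crossings of $a_2$ with middle wires precede $p$ on~$a_2$.} Indeed, $X$ lies after the pinch of $A_2$ and before that of~$A_1$. By (b), its vertices on the middle wires are $2$-late and $1$-early. So by (a), every middle wire crosses $a_2$ before reaching $X$, at a $1$-early point. On the other hand, $p$ is $1$-late by (b), because $C$ lies after the pinch of~$A_1$. As $a_2$ changes only once from $1$-early to $1$-late, the claim follows.

Second, {\em all crossings of $a_3$ with middle wires follow $p'$ on~$a_3$.} The vertices of $Y$ on the middle wires are $3$-early and $4$-late. So every middle wire crosses $a_3$ after $Y$, at a $4$-late point, whereas $p'$ is $4$-early.

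Third, {\em $p$ precedes $o$ on $a_2$, and $p'$ follows $o$ on $a_3$.} By (b), the core lies on one side of $a_2$ and on one side of~$a_3$. Every wire of $M_1$ meets the core both before and after~$\tau$. By (a), the vertices of $\tau$ on $M_1$ therefore lie on the same sides of $a_2$ and $a_3$ as the core. The same holds for the vertices of $\tau'$ on~$M_4$. The former are $2$-late and the latter are $3$-early, so the core is $2$-late and $3$-early. Consequently $\tau$ is $3$-early and $\tau'$ is $2$-late, which gives the claim.

Now choose any wires $m_j\in M_j$ for $j=1,\dots,4$. Define two curves:
\begin{itemize}
\item $\theta$ goes from $m_1$ along $\tau$ to $p$, forward along $a_2$ to $o$, and backward along $a_3$ to the left end of~$a_3$;
\item $\theta'$ goes from $m_4$ along $\tau'$ to $p'$, backward along $a_3$ to $o$, and forward along $a_2$ to the right end of~$a_2$.
\end{itemize}
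They meet only at $o$, where they touch without crossing, and we pull them slightly apart there. By the claims above, they miss $m_1,\dots,m_4$ except at their starting points. They also miss the core.

Let $I_1,\dots,I_6$ be disjoint arcs of $\partial\Delta$ containing, respectively, the left ends of $M_3\cup M_4$, the left end of $a_3$, the right end of $a_2$, the right ends of $M_1\cup M_2$, the right ends of $M_3\cup M_4$, and the left ends of $M_1\cup M_2$. They occur in this cyclic order. Put
\begin{align*}
c_1&=(m_1\text{ before }\tau)\cup\theta, &
c_3&=\theta\cup(m_1\text{ after }\tau), & c_5&=m_2,\\
c_2&=(m_4\text{ before }\tau')\cup\theta', &
c_4&=\theta'\cup(m_4\text{ after }\tau'), & c_6&=m_3.
\end{align*}
Then $c_j$ joins $I_{j-1}$ to $I_{j+1}$, so $c_j$ crosses $c_{j+1}$ for every~$j$. The pairs $c_1c_2$, $c_2c_3$ and $c_3c_4$ give three distinct crossings of $m_1$ with~$m_4$. This holds for every choice of $m_1$ and $m_4$, so we can mark two more crossings for each of these $W^2$ pairs. At most $10W+q^2\kappa$ crossings now remain unmarked.

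\medskip\noindent{\em Step 4: extracting an anchored drawing.}
Fix an uncrossed ring for every vertex of $H_i$ and an uncrossed leg for every anchor. Independently and uniformly at random, select one wire $m_j$ from each $M_j$ and one strand for each edge of~$H_i$. Charge each unmarked crossing between two distinct selected paths: the charge is $1$ if both are strands, and $\kappa+1$ otherwise. The expected charge of any one unmarked crossing is at most
$$\max\Big\{\frac1{q^2},\ \frac{\kappa+1}{qW},\ \frac{\kappa+1}{W^2}\Big\}=\frac1{q^2}.$$
The expected total is thus at most $\kappa+10W/q^2=\kappa+10/11$. Fix a selection of total charge at most~$\kappa$. For this selection:
\begin{itemize}
\item $m_1$ and $m_4$ cross exactly three times, and every other two selected wires exactly once;
\item no selected strand crosses a selected wire;
\item distinct selected strands have at most $\kappa$ crossings in total.
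\end{itemize}

The first item implies that $c_j$ crosses $c_{j+1}$ exactly once and misses $c_{j+3}$, for every~$j$. To reach general position, let $c_1,c_3$ follow two close copies of $\theta$, and $c_2,c_4$ two close copies of~$\theta'$. Remove each self-crossing of a curve $c_j$ by the local reconnection which keeps it a single curve. These changes do not affect the crossings between curves of different parity.

For $\varepsilon=1,2$, let $\Gamma^\varepsilon$ consist of the fixed rings of $H_i^\varepsilon$, the parts of its selected strands between these rings, and the parts of its three fixed legs from these rings to the selected wires. The graph $\Gamma^\varepsilon$ is connected. The leg of $v_j$ ends at a point $u_j\in c_j$, and $\Gamma^1\cup\Gamma^2$ meets the six curves nowhere else. Lemma~\ref{lem:hexagon} gives a disc containing $\Gamma^1\cup\Gamma^2$ with $u_1,\dots,u_6$ in this order on its boundary.

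Delete one edge of each fixed ring and contract the rest of the ring to a point. Then contract the leg of each $v_j$ into~$u_j$. All contracted edges are uncrossed. After removing self-crossings of strands, we obtain an anchored drawing of $H_i$ with at most $\kappa$ crossings.
\end{proof}

The savings at the pinches are essential, as the following easy observation shows.

\begin{proposition}
\label{pro:three}
Let $T$ be a planar tile of maximum degree at most three whose wall vertices have degree one. Let $r$ be the minimum size of an edge cut separating its two walls. Then $\tcrn(T^{\updownarrow})=\binom r2$.
\end{proposition}

\begin{proof}
By Menger's theorem there are $r$ edge-disjoint paths between the walls. The degree conditions make them vertex-disjoint. As $T$ is planar, they have the same order on both walls, so every two of them cross in a tile drawing of~$T^{\updownarrow}$.

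Conversely, by planar duality, a crossing-free drawing of $T$ admits a simple curve from the top side of the square to the bottom side which avoids the vertices and has exactly $r$ crossings with edges. Cut along this curve, turn the right part upside down, and reconnect the $r$ edges with $\binom r2$ crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
Hardness follows from Theorem~\ref{thm:anchored} and Lemmas~\ref{lem:upper} and~\ref{lem:lower} with $t=1$. For membership in NP, guess the crossings and their order along the edges, and test planarity. Degree three is covered by Proposition~\ref{pro:three}.
\end{proof}

\section{Cross-composing}
\label{sec:compose}

It remains to close the strip into a graph without raising the degrees.

\begin{lemma}
\label{lem:compose}
SAT has an {\sc or}-cross-composition into the problem $\crg(G)\leq k$, parameterized by~$k$, which outputs only simple projective-planar graphs of maximum degree four.
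\end{lemma}

\begin{proof}
Call two formulas equivalent if Theorem~\ref{thm:anchored} assigns them the same value~$\kappa$. Malformed strings form one further class, which is mapped to a fixed negative instance. This is a polynomial equivalence relation. Given equivalent formulas $\varphi_1,\dots,\varphi_t$, compute their hexagonal pairs $H_1,\dots,H_t$, and define $k$ and $U$ as in Section~\ref{sec:tiles}. The number $k$ is polynomial in $\kappa$ and independent of~$t$.

Prolong each wire of $U$ by a path of length $2k$ at both ends. For $d=0,\dots,2k$, add a cycle $F_d$ through the $2w$ vertices lying at distance $d$ beyond the walls, in the cyclic order $x_1,\dots,x_w,y_1,\dots,y_w$. The resulting graph $G$ is simple, has maximum degree four, and is constructed in polynomial time. The cycles and the prolongations embed in a disc bounded by~$F_0$. The planar tile $U$ is attached to this disc as a band with a half twist. Hence $G$ embeds in the M\"obius band, and so in the projective plane.

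We claim that $\crg(G)\leq k$ if and only if $\tcrn(U^{\updownarrow})\leq k$. Given a tile drawing of $U^{\updownarrow}$, we draw the cycles concentrically around it with no new crossings. Conversely, in a drawing of $G$ with at most $k$ crossings, one of the $2k+1$ disjoint cycles, say $F_d$, is uncrossed. Delete the edges of the other cycles and the parts of the wires beyond~$F_d$. What remains, apart from $F_d$ and its vertices, is connected, and so it lies on one side of~$F_d$. This yields a tile drawing of a subdivision of $U^{\updownarrow}$ with at most $k$ crossings.

By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, we conclude that $\crg(G)\leq k$ if and only if some $\varphi_i$ is satisfiable.
\end{proof}

Lemma~\ref{lem:compose} and Theorem~\ref{thm:BJK} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
Take $G$ from Lemma~\ref{lem:compose} and suppress its vertices of degree two, which occur only where two tiles are joined. Split each vertex of degree four into two vertices of degree three joined by a new edge of weight~$2$. Each of the two keeps two edges which are consecutive in the projective embedding. At a pinch vertex, one of them keeps the two edges entering from the left. The resulting graph $G'$ is simple, cubic and projective-planar, and the new edges form a matching.

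If some $\varphi_i$ is satisfiable, then by the last statement of Lemma~\ref{lem:upper} all the splits can be made in our drawing of $G$ without new crossings. So $\crg(G')\leq k$.

Conversely, take a drawing of $G'$ and contract the edges of weight~$2$ one at a time. Each time, slide one end along the edge and drag its two edges of weight~$1$ behind it. This does not increase the weighted number of crossings, so $\crg(G)\leq\crg(G')$. Thus $G'$ can replace $G$ in the cross-composition.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that high degrees are not what prevents a polynomial kernel for the crossing number: the lower bound holds in maximum degree four, and on the projective plane. By Theorem~\ref{thm:BJK} it extends to polynomial compressions. The case $t=1$ also shows that the crossing number is NP-hard for projective-planar graphs of maximum degree four. For projective-planar graphs of bounded degree, a constant-factor approximation is known~\cite{GHLS}.

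We have not settled the conjecture of~\cite{HD} for unweighted cubic graphs, prescribed rotation systems, or the minor crossing number. By Proposition~\ref{pro:three}, the cost of twisting a strip of subcubic planar tiles is determined by a minimum cut. A lower bound for cubic graphs would therefore need another way of choosing among the instances. It may be just as worthwhile to look for a polynomial kernel in the cubic case, which would make the degree bound in Theorem~\ref{thm:main} optimal.

\end{document}
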